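\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathcal R}
\newcommand{\st}[1]{\medskip\noindent\textbf{\mathversion{bold}#1}}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\bf\Large Conservation laws of arbitrary order of the equations\\
of one-dimensional shallow water and barotropic gas\\ in Lagrange's variables}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\textbf{Abstract}}

The equation $x_{tt}-a^2(x_m)x_{mm}=F(x)$ is considered. It describes a barotropic gas in an external force field and includes shallow water over an uneven bottom. For nonconstant $a$, all pairs $(a,F)$ that admit a conservation law or a symmetry of order higher than one are found. There are four cases: a constant force; the polytropic exponent $3$ with any force; and a linear force with $a=(c_1x_m^2+c_2)^{-1}$ or $a=c_1x_m^{-2/3}$. The last two are related to the sine-Gordon equation and to the periodic Toda lattice. For shallow water the conservation laws of all orders are obtained. If the bottom has no plane parts, they are exhausted by the known first-order laws. The results are carried over to Euler's variables.

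\section{Introduction}

Aksenov and Druzhkov found the hydrodynamic conservation laws of one-dimensional shallow water over an uneven bottom in Euler's variables~\cite{AD16}, and all first-order laws in Lagrange's variables~\cite{AD}. Kaptsov and Meleshko~\cite{KM} classified the point symmetries for an arbitrary barotropic pressure law and an arbitrary force, and applied Noether's theorem. Point symmetries over an uneven bottom were recently revisited in~\cite{GOT}. In all these works the order is bounded in advance.

Without a force, higher symmetries and conservation laws of gas dynamics are well studied~\cite{Ver,MM,Shem,Shef}. For a constant characteristic speed, Zhiber and Shabat~\cite{ZS} found all forces that admit higher symmetries. We know of no classification in which both the speed and the force vary.

Here such a classification is given, with no bound on the order (Theorem~1). Two of its four cases appear to be new. For shallow water it shows that the list in~\cite{AD} is complete in all orders if the bottom has no plane parts. For laws without singularities, the list is complete for every smooth bottom (Theorem~2).

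As in~\cite{ZS}, the proof starts from the leading coefficient of a symmetry. It is combined with Lax's Riccati equation for the gradient of a Riemann invariant~\cite{Lax}.

\section{Basic Equations}

A barotropic gas with density $\rho$, velocity $u$ and pressure $p(\rho)$, driven by a force $F(x)$, satisfies
\begin{equation}\label{Eu}
u_t+uu_x+p_x/\rho=F(x),\qquad \rho_t+(\rho u)_x=0 .
\end{equation}
Define the mass variable by $dm=\rho\,dx-\rho u\,dt$. Then $u=x_t$, the specific volume is $v=1/\rho=x_m$, and $x(t,m)$ satisfies
\begin{equation}\label{La}
x_{tt}-a^2(x_m)\,x_{mm}=F(x),\qquad a^2=-dp/dv .
\end{equation}
Shallow water over the bottom of depth $h(x)$ corresponds to $a=v^{-3/2}$, $F=h'(x)$. We assume that $a$ and $F$ are smooth on intervals, with $v>0$, $a>0$ and $a_v\ne0$.

Let $\sigma(v)$ satisfy $\sigma_v=-a$. The Riemann invariants are $r=u+\sigma$ and $s=u-\sigma$. Put
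\[
f=F_x,\qquad b=\sqrt a,\qquad \beta=vb,\qquad \xi=av-\sigma .
\]
A prime on a function of $v$ denotes $d/d\sigma$. Since $v'=-1/b^2$,
\begin{equation}\label{id}
b'=(1/b)_v\ne0,\qquad b\beta'-\beta b'=-1,\qquad b\beta''=\beta b'',\qquad \xi'=2b\beta' .
\end{equation}

\st{Remark 1.} The reversal $t\to-t$ preserves \eqref{La} and replaces $r$ by $-s$. The identity $\beta'\equiv0$ means $a=c_1v^{-2}$, that is, the polytropic exponent is $3$.

\section{Conservation laws of the equation in\\ Lagrange's variables}

We consider smooth functions of finitely many of the variables $t,m,x,u,v,u_m,v_m,\dots$, defined on open sets. The variables $u,v$ have order one, $u_m,v_m$ have order two, and so on. Let $D_t,D_m$ be the total derivatives on solutions of \eqref{La}. Open sets are shrunk to products of intervals when necessary.

A conservation law is a pair $(P,Q)$ with $D_mP+D_tQ=0$. It is trivial if $(P,Q)=(-D_tT,D_mT)$ for some $T$. Laws that differ by a trivial one are equivalent. A law is \emph{higher} if it is not locally equivalent to a law of order at most one. A symmetry is a function $\varphi$ with
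\begin{equation}\label{sym}
D_t^2\varphi-D_m(a^2D_m\varphi)-f\varphi=0 .
\end{equation}
Let $E_x,E_u$ be the variational derivatives with $m$ as the independent variable. The \emph{characteristic} of a conservation law is $\varphi=E_uQ$.

\st{Proposition 1.} {\it The characteristic $\varphi$ is a symmetry, and it vanishes only for trivial laws. If its order is at most one, the law is equivalent to a first-order law, which can be taken free of $m$ if $Q$ is free of $m$. If its order is $n\ge2$, the law is higher and $n$ is odd.}

\st{Proof.} Equation \eqref{La} is an evolution system for $(x,u)$. For such systems the variational derivatives of a conserved density satisfy the adjoint linearized system, and they vanish exactly for trivial laws~\cite{Olver}. Here the adjoint system consists of $E_xQ=-D_t\varphi$ and \eqref{sym}. We shall also use that the linearization of $(E_xQ,E_uQ)$ is self-adjoint.

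Let $\varphi$ have order at most one. Choose a first-order $Q_0$ with $\partial_uQ_0=\varphi$. Then $E_u(Q-Q_0)=0$, so $E_x(Q-Q_0)$ is free of $u,u_m$. It therefore has the form $A+Bv_m$, where $A,B$ depend on $t,m,x,v$. Choose $Q_1(t,m,x,v)$ with $\partial_v^2Q_1=-B$. Then $E_x(Q-Q_0-Q_1)$ has order at most one, so by self-adjointness it is free of $v$. It can be removed by adding a function of $t,m,x$ to $Q_1$. Thus $Q$ is equivalent to $Q_0+Q_1$, and $D_mP=-D_t(Q_0+Q_1)$ shows that the new flux has order at most one.

If $Q$ is free of $m$, we take $Q_0,Q_1$ free of $m$. Then $\partial_mP=c(t)$, and the trivial law with $T=m\int c\,dt$ removes this term.

Let $\varphi$ have order $n\ge2$. A first-order law has characteristic $\partial_uQ$, so our law is higher. Denote the derivatives of $\varphi$ with respect to $D_m^{n-1}u$ and $D_m^nx$ by $A$ and $B$. The leading terms of the self-adjointness condition for $(-D_t\varphi,\varphi)$ give $A=(-1)^{n-1}A$ and $-B=(-1)^nB$. Hence $n$ is odd. \qed

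\subsection{Differentiation along a characteristic}

Put
\[
D=D_t+aD_m,\quad \delta=bD_m,\quad y_j=\delta^jr,\quad y=y_1,\quad \sigma_j=D^j\sigma,\quad \partial_j=\partial/\partial y_j .
\]
Equation \eqref{La} gives
\begin{equation}\label{Dd}
\begin{aligned}
&Dt=1,&&Dm=b^2,&&Dx=r+\xi,&&Dr=F,&&\sigma_1=-as_m,\\
&\delta t=0,&&\delta m=b,&&\delta x=\beta,&&\delta r=y,&&\delta\sigma=\frac y2+\frac{\sigma_1}{2b}.
\end{aligned}
\end{equation}
Modulo terms of lower order, $y_j=b^jD_m^jr$ and $\sigma_j=-\frac12(2a)^jD_m^js$. So $t,m,x,r$, the $y_j$ and the $\sigma_j$ (with $\sigma_0=\sigma$) can be used as coordinates. From \eqref{Dd},
\begin{equation}\label{com}
a_m=b'y+b'\sigma_1/b,\qquad [D,\delta]=-b'y\,\delta .
\end{equation}
Applying the commutator to $r$ and to $y$, we obtain Lax's equation and its first consequence:
\begin{equation}\label{Dy}
Dy=f\beta-b'y^2,\qquad
Dy_2=-3b'yy_2+f_x\beta^2+(f\beta'-b''y^2)\Bigl(\frac y2+\frac{\sigma_1}{2b}\Bigr).
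\end{equation}

Let $\F_k$ be the set of functions of $t,m,x,r,y_1,\dots,y_k$ and finitely many $\sigma_j$. On $\F_1$,
\[
D=V+(f\beta-b'y^2)\partial_y+\sum_{j\ge0}\sigma_{j+1}\partial_{\sigma_j},\qquad
V=\partial_t+b^2\partial_m+(r+\xi)\partial_x+F\partial_r .
\]
Put $L_n=D+nb'y$. We say that $\Gamma$ has \emph{weight} $n$ if $L_n\Gamma=0$. Weights add under multiplication.

\st{Proposition 2.} {\it We have $D\F_k\subset\F_k$, and $[\partial_j,\delta]=\partial_{j-1}$ for $j\ge2$. Moreover:

{\rm(a)} $\partial_kDy_k=-(k+1)b'y$ for $k\ge1$, and $\partial_{k-1}Dy_k\in-\binom{k+1}2b'y_2+\F_1$ for $k\ge2$.

{\rm(b)} On $\F_k$ we have $\partial_kL_n=L_{n-k-1}\partial_k$ if $k\ge2$, and also if $k=1$, $n=0$.

{\rm(c)} On $\F_1$ we have $\partial_y^jL_n=L_{n-2j}\partial_y^j+j(n-j+1)b'\partial_y^{j-1}$.

{\rm(d)} If $\Gamma\in\F_1$ and $L_n\Gamma$ is free of all $\sigma_i$ with $i>j$, then $\Gamma$ is free of all $\sigma_i$ with $i\ge j$.}

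\st{Proof.} The operator $D$ preserves $\F_0$ and $\F_1$. By \eqref{com}, $\delta\sigma_{j+1}=L_1\delta\sigma_j$, so every $\delta\sigma_j$ lies in $\F_1$. This gives $\delta\F_k\subset\F_{k+1}$ and the formula for $[\partial_j,\delta]$.

The relation $Dy_{k+1}=\delta Dy_k-b'yy_{k+1}$ now shows that $Dy_k\in\F_k$ and that
\[
\partial_{k+1}Dy_{k+1}=\partial_kDy_k-b'y,\qquad
\partial_kDy_{k+1}=\delta\partial_kDy_k+\partial_{k-1}Dy_k\quad(k\ge2).
\]
Since $\delta(b'y)\in b'y_2+\F_1$, statement (a) follows from \eqref{Dy} by induction. It implies (b). Statement (c) is the iteration of $\partial_yL_n=L_{n-2}\partial_y+nb'$. For (d), if $\sigma_i$ is the last $\sigma$-variable in $\Gamma$, then $\partial_{\sigma_{i+1}}L_n\Gamma=\partial_{\sigma_i}\Gamma$. \qed

\st{Proposition 3.} {\it If $\varphi\in\F_k$, $k\ge1$, is a symmetry, then $b\,\partial_k\varphi$ has weight $-(k+1)$.}

\st{Proof.} Substituting $D_t=D-b\delta$ and using \eqref{com}, we write \eqref{sym} as
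\[
D^2\varphi-2b\,\delta D\varphi-2b'\sigma_1\,\delta\varphi-f\varphi=0 .
\]
The coefficient of $y_{k+1}$ gives $b\,\partial_kD\varphi+b'\sigma_1\partial_k\varphi=0$. By Proposition 2(b), this is $L_{-k-1}(b\,\partial_k\varphi)=0$. \qed

The next proposition removes the dependence on the order.

\st{Proposition 4.} {\it Suppose that a nowhere vanishing function of nonzero weight exists on an open set. Then on some open subset one of the following holds.

{\rm(A)} There is a complex-valued function $z(t,m,x,r)$ such that, identically in $\sigma$,}
\begin{equation}\label{Ric}
Vz=f\beta-b'z^2 .
\end{equation}

{\it {\rm(B)} There is a function of weight $3$ of the form $y_2+g_3y^3+g_2y^2+g_1y+g_0$, where $g_i=g_i(x,r,\sigma)$.}

\st{Proof.} Take the least $k$ for which such a function $\Gamma\in\F_k$ exists on some open subset. Then
\begin{equation}\label{min}
\text{every function in $\F_{k-1}$ of nonzero weight vanishes identically.}
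\end{equation}
We have $k\ge1$, since $D$ preserves $\F_0$ and $b'y\notin\F_0$. Replacing $\Gamma$ by a power of $|\Gamma|$, we may give it any nonzero weight.

\emph{The case $k=1$.} Let $\Gamma$ have weight $1$. By Proposition 2(d) it depends only on $t,m,x,r,y$. By 2(c), $\Gamma_{yy}$ has weight $-3$, so $I=\Gamma^3\Gamma_{yy}$ satisfies $DI=0$. If $I_y\ne0$ somewhere, a level set of $I$ is a graph $y=z(t,m,x,r)$. The field $D$ is tangent to it, which is \eqref{Ric}.

Otherwise $(\Gamma^2)_{yyy}=2\Gamma^{-2}I_y=0$, so $\Gamma^2$ is a polynomial in $y$ of degree one or two. On an open subset it has a smooth root $z$ of constant multiplicity. The polynomial identity $D\Gamma^2=-2b'y\Gamma^2$ shows that $D(y-z)$ vanishes at $y=z$. This is again \eqref{Ric}.

\emph{Normal form for $k\ge2$.} Let $\Gamma$ have weight $k+1$. By 2(b), $I=\partial_k\Gamma$ has weight $0$, and $I\not\equiv0$ by \eqref{min}. Suppose that $\partial_kI\ne0$ somewhere. Then a level set of $I$ is a graph $y_k=\Theta$ with $\Theta\in\F_{k-1}$, and $D$ is tangent to it. The restriction of $\Gamma$ to this graph is a nonvanishing function in $\F_{k-1}$ of weight $k+1$, contrary to \eqref{min}. So $I\in\F_{k-1}$. Dividing $\Gamma$ by $I$ where $I\neq0$, we obtain
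\begin{equation}\label{nf}
L_{k+1}(y_k+g)=0,\qquad g\in\F_{k-1}.
\end{equation}

\emph{The case $k=2$.} By \eqref{Dy} and \eqref{nf},
\begin{equation}\label{g}
L_3g=-f_x\beta^2-(f\beta'-b''y^2)\Bigl(\frac y2+\frac{\sigma_1}{2b}\Bigr).
\end{equation}
By 2(d), $g$ is free of $\sigma_1,\sigma_2,\dots$. The right side of \eqref{g} is cubic in $y$ and free of $t,m$. Hence $g_t$ and $g_m$ have weight $3$, and $g_{yyyy}$ has weight $-5$ by 2(c). All three vanish by \eqref{min}, and (B) holds.

\emph{The case $k\ge3$.} Put $\theta=\partial_{k-1}g$ and $N=\binom{k+1}2$. Applying $\partial_{k-1}$ to \eqref{nf} and using 2(a), 2(b), we get
\[
L_1\theta\in Nb'y_2+\F_1 .
\]
If $\theta\in\F_i$ with $3\le i\le k-1$, then $\partial_i\theta$ has weight $-i$ and vanishes by \eqref{min}. So $\theta\in\F_2$, and $\eta=\partial_2\theta/N$ satisfies
\[
D\eta=2b'y\eta+b' .
\]
The function $\partial_2\eta\in\F_2\subset\F_{k-1}$ has weight $-5$, so it vanishes too. By 2(d), $\eta$ depends only on $t,m,x,r,y$. Also $\eta\not\equiv0$, because $b'\ne0$.

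Where $\eta\ne0$, put $z=y+1/\eta$. Then $Dz=f\beta-b'z^2$, and hence
\[
Dz_y=-2b'z_y/\eta,\qquad D(\eta^2z_y)=4b'y\,\eta^2z_y .
\]
So $\eta^2z_y\in\F_1$ has weight $-4$. By \eqref{min}, $z_y=0$, and (A) holds. \qed

\subsection{Solution of the classifying equations}

In the next two propositions we assume that $f$ and $\beta'$ vanish nowhere.

\st{Proposition 5.} {\it In case {\rm(A)}, $f$ is constant and $a=(c_1v^2+c_2)^{-1}$.}

\st{Proof.} Differentiate \eqref{Ric} with respect to $\sigma$ and divide by $b\beta'$:
\[
Xz=\frac{f-\mu z^2}{b},\qquad X=2\frac{b'}{\beta'}\,\partial_m+2\partial_x,\qquad \mu=\frac{b''}{\beta'} .
\]
The operators $X$ for two values of $\sigma$ commute. Applying their commutator to $z$, we find that $f_xb+fz\mu$ takes the same value at both. Therefore
\begin{equation}\label{mu}
f_xb'+fz\mu'=0 .
\end{equation}
Suppose that $f_x\ne0$ on an interval. By \eqref{mu}, $z$ depends there only on $x$. The coefficient of $r$ in \eqref{Ric} gives $z_x=0$. Then $f=b'z^2/\beta$ is constant, a contradiction. So $f$ is constant.

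By \eqref{Ric}, $z\not\equiv0$. Hence $\mu$ is a constant $c_1$, and $b'=c_1\beta+c$. We have $[X,V]=2f\partial_r$, while
\[
X(Vz)-V(Xz)=-\frac{2b'z(f-c_1z^2)}{b}+\frac{2c_1z(f\beta-b'z^2)}{b}=-\frac{2cfz}{b}.
\]
Thus $z_r=-cz/b$ for all $\sigma$. Since $b$ is not constant, $c=0$. By \eqref{id}, the equation $b'=c_1\beta$ reads $(1/a)_v=2c_1v$. \qed

\st{Proposition 6.} {\it In case {\rm(B)}, $f$ is constant and $a=c_1v^{-2/3}$.}

\st{Proof.} Splitting \eqref{g} with respect to $\sigma_1$ and $y$ gives
\begin{gather}
g_3'=g_1'=0,\qquad g_2'=\frac{b''}{2b},\qquad g_0'=-\frac{f\beta'}{2b},\label{gs}\\
Vg_3+b'g_2=b''/2,\label{g3}\\
Vg_2+2b'g_1+3f\beta g_3=0,\label{g2}\\
Vg_1+3b'g_0+2f\beta g_2=-f\beta'/2,\label{g1}\\
Vg_0+f\beta g_1=-f_x\beta^2.\label{g0}
\end{gather}
In particular, $g_2$ is the sum of a function of $\sigma$ and a function of $x,r$. The functions $1,\xi,\beta$ are linearly independent, because $\xi'=2b\beta'$ and $b$ is not constant.

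We first show that $g_3$ is constant. If $b'$ is a linear combination of $1$ and $\xi$, the coefficient of $\beta$ in \eqref{g2} gives $g_3=0$. Otherwise $1,\xi,b'$ are independent. Then \eqref{g3} shows that $\partial_xg_3$ and $r\partial_xg_3+F\partial_rg_3$ are constants. Differentiating the second with respect to $x$ gives $\partial_rg_3=0$, and then $\partial_xg_3=0$.

Now \eqref{g3} gives $g_2=b''/(2b')$, and \eqref{gs} gives $(g_2/b)'=0$. So, with constants $c,c_0$ and $\zeta=cb^2$,
\[
g_2=cb,\qquad b''=2cbb',\qquad b'=\zeta+c_0,\qquad \beta''=2cb'\beta .
\]
If $g_3\ne0$, then \eqref{g2} gives $b'=\kappa\beta$ with a constant $\kappa\neq0$. By \eqref{id},
\[
-\kappa=bb''-b'^2=c^2b^4-c_0^2 .
\]
Hence $c=0$ and $\kappa\beta'=b''=0$, which is impossible. So $g_3=0$, and $g_1=0$ by \eqref{g2}.

Equation \eqref{g1} now gives $g_0=-fR(\sigma)$, where
\begin{equation}\label{R}
6b'R=4cb\beta+\beta' .
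\end{equation}
Equation \eqref{g0} becomes $f_x\bigl((r+\xi)R-\beta^2\bigr)=0$, so $f$ is constant. By \eqref{gs}, $R'=\beta'/(2b)$. Differentiating \eqref{R}, we obtain
\[
(\zeta+3c_0)\,b\beta'=2\zeta(3c_0-\zeta)\beta .
\]
If $c=0$, this says $b'\beta'=0$, which is false. So $\zeta$ can be used as a variable. By \eqref{id}, $b\beta'=(\zeta+c_0)\beta-1$. Also $b\beta'=2\zeta(\zeta+c_0)\beta_\zeta$. Therefore
\[
\beta=\frac{\zeta+3c_0}{3\zeta^2-2c_0\zeta+3c_0^2},\qquad (\zeta+c_0)(2\zeta\beta_\zeta-\beta)=-1 .
\]
The second relation is an identity of rational functions, and it forces $\beta$ to have a pole at $\zeta=-c_0$. The denominator there equals $8c_0^2$, so $c_0=0$. Thus $3\beta b'=1$. This means $vb_v=-b/3$, so $a=c_1v^{-2/3}$. \qed

\subsection{The classification}

\st{Theorem 1.} {\it Let $a$ and $F$ be real analytic. The following are equivalent:

{\rm(i)} equation \eqref{La} has a higher conservation law on some open set;

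{\rm(ii)} it has a symmetry of order at least two on some open set;

{\rm(iii)} one of the cases 1--4 below holds.

\noindent If $a$ and $F$ are only smooth, then on any open set where a symmetry has order at least two, one of these cases holds on some rectangle of values of $(x,v)$.}

\medskip
For each case we give a higher conservation law. Here $r_m=u_m-av_m$ and $s_m=u_m+av_m$.

\st{1. $F$ is constant, $a$ is arbitrary.}
\[
P=\frac1{r_m}+\frac1{s_m},\qquad Q=\frac1a\Bigl(\frac1{r_m}-\frac1{s_m}\Bigr).
\]

\st{2. $a=c_1v^{-2}$, $F$ is arbitrary.} Take $\sigma=c_1/v$. Let $I_1,I_2$ be independent first integrals, depending on $t,x,r$, of the system $\dot x=r$, $\dot r=F(x)$. Then
\[
P=aQ,\qquad Q=\bigl((D_mI_1)^2+(D_mI_2)^2\bigr)^{1/2}.
\]

\st{3. $a=(c_1v^2+c_2)^{-1}$, $F=fx+F_0$, with constant $f\ne0$.}
\[
P=aQ,\qquad Q=\bigl|c_1r_m^2-f/a\bigr|^{1/2}.
\]

\st{4. $a=c_1v^{-2/3}$, $F=fx+F_0$, with constant $f\ne0$.}
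\[
P=aQ,\qquad Q=\bigl(3av\,r_{mm}+r_m(r_m-av_m)-fv^2\bigr)^{1/3}.
\]

\st{Proof.} Proposition 1 shows that (i) implies (ii).

Let $\varphi$ be a symmetry of order $k+1\ge2$. By Remark~1 we may assume that it depends on $D_m^kr$. Then $\varphi\in\F_k$ and $\partial_k\varphi\ne0$ on an open set. If $f$ or $\beta'$ vanishes there identically, we are in case 1 or 2. Otherwise shrink the set so that $f\beta'\ne0$. Propositions 3--6 then give case 3 or 4 on a rectangle. For analytic $a,F$ the conclusion extends to the whole intervals.

It remains to check the listed laws. By \eqref{com}, for any function $G$,
\begin{equation}\label{cl}
D_t(G/b)+D_m(bG)=b^{-1}L_1G .
\end{equation}
In case 1, take $G=1/y$. Then \eqref{cl} reads $D_t(1/(ar_m))+D_m(1/r_m)=2b'/b$. Subtracting the time-reversed identity gives the law.

In the other cases it suffices to show that $bQ$ has weight $1$.
\begin{itemize}
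\item In case 2, $\xi=0$, so $DI_j=0$. By \eqref{com}, each $\delta I_j$ has weight $1$.
\item In case 3, $b'=c_1\beta$, so $c_1y^2-f$ has weight $2$ by \eqref{Dy}.
\item In case 4, $b'=1/(3\beta)$ and $\beta'=-2/(3b)$. Equations \eqref{gs}--\eqref{g0} hold with $g_3=g_1=0$, $g_2=1/(3b\beta)$ and $g_0=-fv/3$. So $y_2+g_2y^2+g_0$ has weight $3$, and $(bQ)^3$ is a constant multiple of it.
\end{itemize}
Each density is nonlinear in its highest derivative of $u$. In case 2 this holds because $\partial(I_1,I_2)/\partial(x,r)\neq0$. So the characteristic has order $3$ in cases 1--3 and order $5$ in case 4, and the laws are higher. \qed

\st{Remark 2.} Cases 3 and 4 are related to integrable equations. Let a bar denote the time-reversed density, and put $\bar D=D_t-aD_m$. The closed forms $d\tau=Q(dm-a\,dt)$ and $d\bar\tau=\bar Q(dm+a\,dt)$ define characteristic coordinates, in which $D=2a\bar Q\,\partial_{\bar\tau}$ and $\bar D=-2aQ\,\partial_\tau$.

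In case 3 with $c_1=1$, $f=-1$, put $\chi=\arctan(br_m)$ and $\psi=\arctan(bs_m)$. Then
\[
2\chi_{\bar\tau}=-v\cos\psi,\quad 2\psi_\tau=v\cos\chi,\quad 2av_\tau=-\sin\chi,\quad 2av_{\bar\tau}=\sin\psi .
\]
Hence $\chi-\psi$ solves the sine-Gordon equation $4(\chi-\psi)_{\tau\bar\tau}=c_2\sin(\chi-\psi)$.

In case 4 with $c_1=1$ and $Q,\bar Q>0$, put $e^\alpha=aQ$, $e^{\bar\alpha}=a\bar Q$ and $\epsilon=u_m/v$. Then $D\alpha=\bar D\bar\alpha=-\frac23\epsilon$ and $3\bar D\epsilon=2f-e^{3\alpha}-2\epsilon^2$. With time reversal, this gives the periodic $A_2$ Toda lattice
\[
18\,\alpha_{\tau\bar\tau}=2fe^{-\alpha-\bar\alpha}-e^{2\alpha-\bar\alpha},\qquad
18\,\bar\alpha_{\tau\bar\tau}=2fe^{-\alpha-\bar\alpha}-e^{2\bar\alpha-\alpha}.
\]
Square-root and cube-root densities of a similar shape are known for the short pulse~\cite{SS} and reduced Ostrovsky~\cite{GHJ} equations. We do not list all conservation laws of cases 2--4.

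\section{Conservation laws of the shallow water\\ equation}

Now let $a=v^{-3/2}$, $\sigma=2v^{-1/2}$ and $F=h'(x)$. Of the four cases only the first, a plane bottom, can occur. Its linearization is classical. Higher conservation laws of force-free polytropic flows were studied in~\cite{Ver,Shem}, and the Klein--Gordon analogue of the description below is in~\cite{OP}. We include a proof to complete the classification.

For $h''\equiv0$, the change $x\to x-Ft^2/2$ makes $F=0$. Where $r_ms_m\ne0$, the Legendre transformation $W=tu+mv-x$, $W_u=t$, $W_v=m$ gives
\begin{equation}\label{Leg}
(x_{tt}-a^2x_{mm})\,dt\wedge dm=(W_{vv}-a^2W_{uu})\,du\wedge dv .
\end{equation}
Take $r,s$ as independent variables, and put $w=(r-s)^{3/2}W$ and $q=1/(r-s)$. The right side of \eqref{Leg} is a constant multiple of $(r-s)^{3/2}q^2\Lambda w\,dr\wedge ds$, where
\[
\Lambda=(r-s)^2D_rD_s+3/4 .
\]
So a symmetry $\varphi$ of \eqref{La} gives a symmetry $\psi=(r-s)^{3/2}\varphi$ of the Euler--Poisson--Darboux equation $\Lambda w=0$. The same formula relates the characteristics of conservation laws. Orders $n\ge2$ are preserved.

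We use the coordinates of the Laplace cascade (see~\cite{ZhSo}):
\[
w_0=\bar w_0=w,\qquad w_{i+1}=(D_r+2iq)w_i,\qquad \bar w_{i+1}=(D_s-2iq)\bar w_i .
\]
By induction, $D_sw_{i+1}=\lambda_iq^2w_i$ and $D_r\bar w_{i+1}=\lambda_iq^2\bar w_i$, where $\lambda_i=i(i+1)-\frac34\ne0$.

\st{Proposition 7.} {\it {\rm(a)} If $D_sI=0$, then $I$ depends only on $r$.

{\rm(b)} If $\psi$ is a symmetry of order $n\ge2$, then $\partial\psi/\partial w_n$ is a nonzero polynomial in $r$ of degree at most $2n$.}

\st{Proof.} (a) The last variable $\bar w_i$ in $I$ would produce $\bar w_{i+1}$ in $D_sI$. So $I$ is free of all $\bar w_i$, including $w_0$, and
\[
I_s+q^2\sum_{i\ge0}\lambda_iw_i\,\partial I/\partial w_{i+1}=0 .
\]
Differentiating with respect to $w_0,w_1,\dots$ in turn shows that $I$ is free of $w_1,w_2,\dots$. Then $I_s=0$.

(b) Put $A_i=\partial\psi/\partial w_i$ and $B_i=\partial\psi/\partial\bar w_i$, so that $A_0=B_0$. Linearize $\Lambda\psi=0$ and collect the coefficients of $dw_i$, $i\ge1$, and of $dw_0$:
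\begin{gather}
D_sA_{i-1}+(D_r-2iq)D_sA_i+i(i-1)q^2A_i+\lambda_iq^2\bigl(D_r-2(i+1)q\bigr)A_{i+1}=0,\label{Ai}\\
q^{-2}D_rD_sA_0+\lambda_0(D_r-2q)A_1+\lambda_0(D_s+2q)B_1=0.\label{A0}
\end{gather}
The $B_i$ satisfy \eqref{Ai} with $r$ and $s$ interchanged.

Let $\R_j$ be the set of polynomials in $q$ of degree at most $j$ whose coefficients are functions of $r$. Define $\bar\R_j$ likewise with functions of $s$. We have $q_s=-q_r=q^2$, so $D_s$ maps $\R_j$ onto $q^2\R_{j-1}$. Descending induction in \eqref{Ai}, together with (a), gives $A_i\in\R_{n-i}$. Similarly $B_i\in\bar\R_{n-i}$.

Let $\alpha_i(r)$ and $\bar\alpha_i(s)$ be the coefficients of $q^{n-i}$ in $A_i$ and $B_i$. For $1\le i\le n-1$, the top coefficient in \eqref{Ai} is a linear relation with constant coefficients between $\alpha_{i-1},\alpha_i,\alpha_{i+1}$. The coefficient of $\alpha_{i+1}$ in it is $-(n+i+1)\lambda_i\ne0$. Hence $\alpha_n=A_n$ is a linear combination of $\alpha_0$ and $\alpha_1$ with constant coefficients. The same holds for $\bar\alpha_n=B_n$ in terms of $\bar\alpha_0,\bar\alpha_1$. Conversely, \eqref{Ai} shows that $A_n=0$ implies $\alpha_i=0$ for all $i$.

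A function in $\R_n\cap\bar\R_n$ has the form $q^n\Pi(r,s)$, where $\Pi$ is a polynomial of degree at most $n$ in each variable. Its coefficients of $q^n$ in the two expansions are $\Pi(r,r)$ and $\Pi(s,s)$. Now $A_0$ and $q^{-2}D_rD_sA_0$ lie in this intersection. By \eqref{A0}, so do $(D_r-2q)A_1$ and $(D_s+2q)B_1$. The leading coefficients of the last two are $-(n+1)\alpha_1$ and $(n+1)\bar\alpha_1$.

So $\alpha_0,\alpha_1$, and hence $A_n$, are polynomials of degree at most $2n$. If $A_n=0$, then $\alpha_0=\alpha_1=0$. Then $\bar\alpha_0=0$, and \eqref{A0} gives $\bar\alpha_1=0$. So $B_n=0$, and the order of $\psi$ is less than $n$. \qed

The operators $e_i=r^iD_r+s^iD_s$, $i=0,1,2$, commute with $\Lambda$. They are skew-adjoint for the measure $q^2dr\,ds$, while $\Lambda$ is self-adjoint. For odd $n$ and $0\le j\le2n$, fix a product of $n$ of these operators whose indices add up to $j$. Let $S_{nj}$ be the half-sum of this product and the reversed product. Then $\Lambda S_{nj}$ is skew-adjoint, so $q^2(S_{nj}w)\Lambda w$ is a total divergence. Thus
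\begin{equation}\label{phi}
\varphi_{nj}=(r-s)^{-3/2}S_{nj}w
\end{equation}
is the characteristic of a conservation law. The coefficient of $w_n$ in $S_{nj}w$ is $r^j$.

\st{Theorem 2.} {\it Let $h$ be smooth on an interval.

{\rm(a)} If $h''$ vanishes on no subinterval, the shallow water equation has no higher conservation laws and no symmetries of order at least two, on any open set.

{\rm(b)} If $h''\equiv0$, then near any point with $r_ms_m\ne0$ every conservation law is equivalent to a first-order law plus a unique finite linear combination of the laws \eqref{phi} with $n=3,5,7,\dots$ and $0\le j\le2n$.

{\rm(c)} For every $h$, a conservation law that is smooth for all values of its arguments (with $v>0$) is equivalent to a first-order law.}

\st{Proof.} Statement (a) follows from Theorem 1 and Proposition 1.

(b) Let the characteristic have order $n\ge2$. By Proposition 1, $n$ is odd. By Proposition 7(b), exactly one combination of $\varphi_{n0},\dots,\varphi_{n,2n}$ has the same leading coefficient, and subtracting it lowers the order. We repeat this until the order is at most one and apply Proposition 1. Uniqueness follows by comparing leading coefficients.

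(c) Suppose that the characteristic $\varphi$ has order $k+1\ge2$. By Remark 1 we may assume that $\partial_k\varphi\ne0$ at some point. By (a), $h''$ vanishes on an interval around the corresponding value of $x$. Over this interval $y$ has weight $1$, so $I=y^{k+1}b\,\partial_k\varphi$ satisfies $DI=0$ by Proposition 3.

Where $r_ms_m\ne0$, the field $D$ is a nonzero multiple of $D_s$. By Proposition 7(a), $I$ is there locally a function of $r-Ft$. By continuity, $I_y=0$ everywhere over the interval. But $I=0$ at $y=0$, so $I\equiv0$, a contradiction. \qed

Combining Theorem 2 with the first-order classification of~\cite{AD}, we obtain the conservation laws of all orders for analytic $h$. We list their characteristics. Cases 2--4 are additional to case 1.

\st{1. $h$ is arbitrary.} $\varphi=x_m$ and $\varphi=x_t$.

\st{2. $h=h_1x+h_0$.} The first-order laws given for this profile in~\cite{AD}, and $2n+1$ laws \eqref{phi} for each odd $n\ge3$.

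\st{3. $h=h_2x^2/2+h_1x+h_0$, $h_2\ne0$.} $\varphi=\varepsilon(t)$, where $\ddot\varepsilon=h_2\varepsilon$.

\st{4. $h=h_1(x+x_0)^{-4/3}+h_0$, $h_1\ne0$.} $\varphi=3(x+x_0)+mx_m-5tx_t$.

\medskip
Thus, for a non-plane analytic bottom, the space of conservation laws of all orders has dimension $4$ in case 3, dimension $3$ in case 4, and dimension $2$ otherwise.

\section{Comparison of conservation laws in Euler's and Lagrange's variables}

A conservation law of \eqref{Eu} is a form $Q\,dx-P\,dt$ that is closed on solutions. As observed in~\cite{AD}, it gives the law $(P-uQ,\,vQ)$ of \eqref{La}. The laws obtained in this way are exactly those free of $m$. Hydrodynamic laws, which contain no derivatives of $u,\rho$, correspond to first-order laws.

Suppose that a law free of $m$ is trivial in Lagrange's variables, with potential $T$. Both total derivatives of $\partial T/\partial m$ vanish, so $T=cm+T_0$ with $T_0$ free of $m$. In Euler's variables the law is then equivalent to a multiple of the conservation of mass. By Proposition 1, a law of \eqref{Eu} is therefore locally equivalent to a hydrodynamic law exactly when its characteristic has order at most one.

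The four laws in Theorem 1 are free of $m$. Hence, for analytic $a$ and $F$, system \eqref{Eu} has non-hydrodynamic conservation laws in precisely the same four cases.

For shallow water over a non-plane analytic bottom, every local conservation law in Euler's variables is equivalent to a hydrodynamic one. Their space has dimension $5$ for a parabolic bottom and dimension $3$ otherwise. The additional law for the profile $h_1(x+x_0)^{-4/3}+h_0$ has a characteristic that contains $m$, so it has no Eulerian counterpart of any order.

\end{document}
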